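\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\AAA{\mathbb{A}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\cU{\mathcal{U}}
\newcommand\cY{\mathcal{Y}}
\newcommand\dd{\mathbf{d}}
\newcommand\ee{\mathbf{e}}
\newcommand\ff{\mathbf{f}}
\newcommand\hh{\mathbf{h}}
\newcommand\ii{\mathbf{i}}
\newcommand\jj{\mathbf{j}}
\newcommand\hm{\widehat{m}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\cut{cut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
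\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{terminology}{Terminology}
\numberwithin{equation}{section}

\begin{document}

\title[Split norm equations in one variable]{Strong approximation for split norm equations in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any number field, and let $P(t)$ be a product of arbitrarily many distinct monic linear polynomials over $\QQ$. We show that the closure of the rational points of $P(t)=N_{K/\QQ}(z)$ in the finite adelic points has non-empty interior, and that strong approximation holds off a finite set of places. In particular, on a suitable model over $\ZZ$, the integral points are dense in the product of the $\ZZ_p$-points over all primes. The results are unconditional. They rest on descent and on a transference principle in a multiplicative group of smooth rational numbers.
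\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $n$. This paper is about the smooth affine variety $X\subset\AAA^{n+1}_\QQ$ given by
\begin{equation}\label{eq:X}
  P(t)=N_{K/\QQ}(z),\qquad P(t)=c(t-e_1)\cdots(t-e_r),
\end{equation}
where $r\ge2$, $c\in\QQ^\times$, and $e_1,\dots,e_r\in\QQ$ are distinct.

After descent, finding integral points on $X$ means making the $r$ numbers $t-e_i$ into norms simultaneously, up to fixed factors. These linear polynomials are all parallel, as in the prime tuples conjecture, so the theorems of Green, Tao and Ziegler do not apply to them. We obtain approximation results for $X$ with no restriction on $r$ or $K$.

\subsection*{Background}

The rational points of $X$ are understood. Browning and Matthiesen \cite{BM} proved that they are dense in the Brauer--Manin set of a smooth proper model, and work of Matthiesen \cite{Mat} and Harpaz and Wittenberg \cite{HW} extends this to general fibrations whose non-split fibers lie over rational points.

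The corresponding problem for integral points was raised by Colliot-Th\'el\`ene and Harari \cite{CTH}, already for quadratic $K$. Derenthal and Wei \cite[Theorem~1.2]{DW} proved strong approximation with Brauer--Manin obstruction, subject to a condition at the real place, when $P$ is a product of affinely independent linear polynomials in at least two variables. They explain in \cite[Remark~5.5]{DW} why one variable escapes their method. Their Question~1.3 predicts that $X(\QQ)$ is dense in the finite part of the Brauer--Manin set, once the real point is placed over an unbounded component.

For quadratic $K$, there are results of Gundlach \cite{Gun} and Mitankin \cite{Mit} under Schinzel's hypothesis. Browning, Sofos and Ter\"av\"ainen \cite{BST} treat random polynomials. For $K=\QQ(\sqrt{-1})$, the problem contains the tuples conjecture for sums of two squares, which Hooley \cite{Hoo} proved for triples; see Freiberg \cite{Fre} for a recent account. Recent work on shifted convolutions, such as \cite{Wal}, concerns two linear factors. We have found in the literature no unconditional strong approximation theorem for \eqref{eq:X} with arbitrary $r$.

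\subsection*{Our results}

We prove the density predicted by Derenthal and Wei on a non-empty open set of finite adelic points.

\begin{theorem}\label{thm:main}
Let $K$ be a number field, and let $X$ be defined by \eqref{eq:X}. Assume that $c\in\QQ^{\times r}N_{K/\QQ}(K^\times)$.
\begin{enumerate}
\item[(a)] The closure of $X(\QQ)$ in $X(\AAA_f)$ has non-empty interior.
\item[(b)] There is a finite set $S$ of primes such that $X(\QQ)$ is dense in $X(\AAA_f^S)$. In other words, $X$ satisfies strong approximation off $S\cup\{\infty\}$.
\end{enumerate}
\end{theorem}

The assumption on $c$ holds if $P$ is monic, and it holds for every $c$ if $\gcd(r,n)=1$. Thus the theorem covers all affine Ch\^atelet surfaces $x^2-ay^2=P(t)$ with $P$ separable, split and of odd degree.

Part (a) gives approximation to any precision at all primes at once. It can be restated in terms of integral points.

\begin{cor}\label{cor:model}
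In the situation of Theorem~\ref{thm:main}, there is an affine model $\mathfrak X$ of $X$ over $\ZZ$ such that $\mathfrak X(\ZZ)$ is non-empty and dense in $\prod_p\mathfrak X(\ZZ_p)$. In particular, $\mathfrak X(\ZZ)$ is Zariski dense in $X$.
\end{cor}

\subsection*{Techniques}

Our starting point is the identity
\begin{equation}\label{eq:identity}
  m+b=(y+bq)\cdot\frac{x_b+1}{q},\qquad\text{where}\quad
  m=\frac{y(x+1)}{q},\quad x_b=\frac{xy}{y+bq}.
\end{equation}
Suppose that $y+bq$ is a norm for all $b$ in a finite set. Then \eqref{eq:identity} turns the additive pattern $(m+b)_b$ into a pattern $(x_b)_b$ of multiplicative translates of $x$. The relative Szemer\'edi theorem of Green and Tao \cite{GT08} supplies many such $y$ for a single $q$, with all the $y+bq$ composed of small primes. The number of $y$ exceeds any prescribed power of the number of primes involved. This gives us a second variable to average over, and its range is long enough to compensate for the sparseness of the norms.

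Using only the commutativity of multiplication, we show in Section~\ref{sec:transference} that sieve weights are invisible in such averages. In Section~\ref{sec:models} we deduce that the norms have a model of bounded mean square. This model need not be bounded or non-negative. Section~\ref{sec:recurrence} repairs both defects and applies the density Hales--Jewett theorem. The outcome is that in a suitable finite configuration of patterns, at least one pattern consists of norms. In Section~\ref{sec:approximation} we build a configuration on whose patterns we can impose separate local conditions. If approximation failed on every open set, we could then block all the patterns.

Several ingredients are borrowed. Forcing one of many related linear forms to succeed goes back to Heath-Brown \cite{HB} and to Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{GGPY}. Richter and Ter\"av\"ainen \cite{RT} apply transference along multiplicative translates to find geometric progressions in the shifted primes; their work is the closest to Section~\ref{sec:models}. The construction of models by duality is due to Gowers \cite{Gow} and to Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}. Our use of cut norms, and the replacement of one sparse function at a time, follow Conlon, Fox and Zhao \cite{CFZ}.

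\subsection*{The exceptional primes}

Theorem~\ref{thm:main} is not a complete answer to \cite[Question~1.3]{DW} for \eqref{eq:X}. The proof is by contradiction and identifies neither the open set nor $S$. Hence it does not give the integral Hasse principle for a model chosen in advance. Beyond the assumption on $c$, the following problem remains.

\begin{question}
Is the closure of $X(\QQ)$ in $X(\AAA_f)$ as large as the Brauer--Manin obstruction and the real place allow, also in the components at the primes of $S$?
\end{question}

\begin{terminology}
We write $N=N_{K/\QQ}$ and identify $K$ with $\QQ^n$ by an integral basis. Let $\cN$ be the set of positive integers in $N(\OO_K)$. Let $L$ be the Galois closure over $\QQ$ of the narrow Hilbert class field of $K$, and let $S_L$ be the set of primes ramified in $L$. A prime is \emph{split} if it splits completely in $L$. Split primes lie in $\cN$.

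Let $S$ be a finite set of primes. We put $\QQ_S=\prod_{p\in S}\QQ_p$. An \emph{$S$-unit} of $\QQ$ or $K$ is a unit at all primes not lying over $S$. The finite adeles of $\QQ$ are $\AAA_f$, and $\AAA_f^S$ is obtained by omitting the components in $S$.

We put $[M]=\{1,\dots,M\}$. The symbol $\EE$ denotes an expectation or, with a subscript, an average. For a real function $g$, its truncation at $R$ is $g^{[R]}=g\cdot1_{|g|\le R}$.
\end{terminology}

\section{Descent to a system of norm equations}\label{sec:descent}

The torsors relevant to $X$ have equations $t-e_i=\lambda_iN(z_i)$; compare \cite[Proposition~5.1]{DW}. We only need those with $\lambda_1=\dots=\lambda_r$. In this section, we derive our results from the following statement about them, whose proof occupies the rest of the paper.

\begin{prop}\label{prop:torsor}
Let $h_1,\dots,h_r$ be distinct integers, and let $\mathfrak c$ be an element of the finite group $\prod_{p\in S_L}\ZZ_p^\times/\ZZ_p^{\times[L:\QQ]}$. There are an integer $D\ge1$, a finite set $S$ containing $S_L$ and the primes dividing $r!D$, and a non-empty open set $\cU\subset\QQ_S$ with the following property.

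Let $\Sigma$ be a finite set of primes disjoint from $S$. Let $\lambda\in\QQ$ be a positive $\Sigma$-unit of class $\mathfrak c$, and let $\alpha_1,\dots,\alpha_r\in K$ be $\Sigma$-units of positive norm. Let $\cU'\subset\cU\times\QQ_\Sigma$ be a non-empty open set on which
\[
  v_p(t_p+h_i)=v_p(\lambda N(\alpha_i))\qquad(p\in\Sigma,\ i\in[r]).
\]
Then there is $t\in\QQ\cap\cU'$ with $t+h_i\in\lambda N(D^{-1}\alpha_i\OO_K)$ for all $i$.
\end{prop}

We may add a prime $p$ to $S$, replacing $\cU$ by its product with the set of $t_p\in\ZZ_p$ for which all $t_p+h_i$ are units. Hence we may also replace $D$ by a multiple.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal L$ be the group of $\lambda\in\QQ_{>0}$ such that $\lambda^r$ is the norm of a fractional ideal. Those with $\lambda^r\in N(K^\times)$ form a subgroup of finite index, because the narrow class group is finite. By the assumption on $c$, there is a finite set $\mathcal M\subset\QQ^\times$ such that every $\lambda\in\mathcal L$ satisfies $c(\lambda\mu)^r\in N(K^\times)$ for some $\mu\in\mathcal M$. Dividing each $\mu$ by an $n$-th power, we may assume that all $e_i/\mu$ are integers.

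For each $\mu\in\mathcal M$ and each $\mathfrak c$, apply Proposition~\ref{prop:torsor} with $h_i=-e_i/\mu$. We obtain open sets $\cU_{\mu,\mathfrak c}$, and we may use the same $D$ and $S$ for all of them. Take $S$ so large that $c$, all $\mu$ and all $e_i-e_j$ with $i\ne j$ are $S$-units, and the $e_i$ are integral outside $S$.

Let $T$ be the torus $N(z)=1$, which acts on $X$ through $z$. The closure of $T(\QQ)$ in $\prod_pT(\QQ_p)$ is open and of finite index \cite[\S3]{San}. After enlarging $S$, we therefore have a finite set $\Theta\subset T(\QQ_S)$ such that $\Theta\cdot T(\QQ)$ is dense in this product. Let $Z$ be the closure of $X(\QQ)$ in $X(\AAA_f)$.

Consider $x=(t_p,z_p)_{p\notin S}\in X(\AAA_f^S)$, and put
\[
  \lambda=\prod_{p\notin S}p^{\min(v_p(t_p),0)}.
\]
Let $\Sigma$ be a finite set of primes, disjoint from $S$, outside which $x$ is integral. Since $X$ is smooth, a small perturbation gives $P(t_p)\ne0$ for $p\in\Sigma$ without changing $\lambda$.

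If $v_p(t_p)<0$, then all $t_p-e_i$ have valuation $v_p(\lambda)$, and $v_p(N(z_p))=rv_p(\lambda)$. Otherwise at most one $t_p-e_i$ is a non-unit, and its valuation is $v_p(N(z_p))$. Hence $\lambda\in\mathcal L$, and there are fractional ideals $\mathfrak a_i$ supported over $\Sigma$ with
\[
  v_p(t_p-e_i)=v_p(\lambda N(\mathfrak a_i))\qquad(p\in\Sigma).
\]
Choose $\mu\in\mathcal M$ and $\xi\in K^\times$, depending only on $\lambda$, with $c(\lambda\mu)^r=N(\xi)$. Let $\mathfrak c$ be the class of $\lambda$. Put $\cU_\lambda=\mu\,\cU_{\mu,\mathfrak c}$ and $\mathfrak b=\xi D^{-r}\mathfrak a_1\cdots\mathfrak a_r$.

\textbf{Claim:} Let $t_S\in\cU_\lambda$, and let $A\ge1$ be an integer prime to $S\cup\Sigma$. There is $(t,z)\in X(\QQ)$ such that $t$ is arbitrarily close to $(t_S,(t_p)_{p\in\Sigma})$ and integral outside $S\cup\Sigma$, and $z\in A\mathfrak b$.

To see this, choose totally positive $\alpha_i\in\mathfrak a_i$ one after the other by the Chinese remainder theorem. We require that $\alpha_i$ generates $\mathfrak a_i$ locally at $S\cup\Sigma$, that $\alpha_1\in A\mathfrak a_1$, and that the $N(\alpha_i)$ are pairwise coprime outside $\Sigma$. At each prime outside $\Sigma$ dividing some $N(\alpha_i)$, prescribe the local value $e_i+N(\alpha_i)$ for $t$. Proposition~\ref{prop:torsor}, applied to $t/\mu$ with these primes added to $\Sigma$, gives $t-e_i=\lambda\mu N(z_i)$ with $z_i\in D^{-1}\alpha_i\OO_K$. The claim follows with $z=\xi z_1\cdots z_r$.

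In particular, $X(\QQ_S)$ has points above $\cU_\lambda$. We show that
\begin{equation}\label{eq:cover}
  (x_S,x)\in\Theta Z\quad\text{for every $x_S\in X(\QQ_S)$ above $\cU_\lambda$.}
\end{equation}
Let $(t^*,z^*)$ be the component of $(x_S,x)$ at $S\cup\Sigma$. We may assume that $P(t^*)$ is invertible. Let $O$ be an open neighborhood of $z^*$, and let $\overline{\mathfrak b}$ be the closure of $\mathfrak b$, both in $K\otimes\QQ_{S\cup\Sigma}$.

The elements of $\overline{\mathfrak b}$ of norm $P(t^*)$ form a compact subset of the orbit $T(\QQ_{S\cup\Sigma})z^*$. So they are covered by finitely many sets $(\theta\tau)^{-1}O$ with $\theta\in\Theta$ and $\tau\in T(\QQ)$. By compactness, the same sets cover all elements of $\overline{\mathfrak b}$ whose norm is close enough to $P(t^*)$. Choose $A$ so that $A\tau\mathfrak b$ is integral outside $S\cup\Sigma$ for these finitely many $\tau$. For $(t,z)$ as in the claim, one of the rational points $(t,\tau z)$ is then integral outside $S\cup\Sigma$ and has $\theta\tau z\in O$. As $\Sigma$ and $O$ are arbitrary and $\Theta Z$ is closed, \eqref{eq:cover} follows.

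Since $\Theta$ acts only at $S$, \eqref{eq:cover} implies (b). Taking all integral $x$, for which $\lambda=1$, we see that $\Theta Z$ contains a non-empty open set. One of the finitely many closed sets $\theta Z$ has non-empty interior, hence so does $Z$. This is (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
Take $x_0\in X(\QQ)$ in the interior of $Z$. For some $q\ge1$, the set $Z$ contains $X(\AAA_f)\cap(x_0+q\widehat\ZZ^{n+1})$. Let $\mathfrak X$ be the closure of $X$ in the affine space over $\ZZ$ with coordinates $((t,z)-x_0)/q$.
\end{proof}

\section{A transference lemma}\label{sec:transference}

The next lemma is a generalized von Neumann inequality in which the set $\cD$ of directions carries no structure.

Let an abelian group $G$ act on a measure space $\Omega$, preserving the measure. Let $\cD$ be a finite set, and let $\sigma_0,\dots,\sigma_k:\cD\to G$ be maps. For a \emph{word} $\alpha\in\{0,\dots,k\}^l$ and $\dd\in\cD^l$, put $\sigma_\alpha(\dd)=\prod_j\sigma_{\alpha_j}(d_j)$. If $\mathcal W$ is a set of words of length $l$, each labeled with a real function $f_\alpha$, put
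\[
  I(\mathcal W)=\EE_{\dd\in\cD^l}\int_\Omega\prod_{\alpha\in\mathcal W}f_\alpha(\sigma_\alpha(\dd)\omega)\,d\omega .
\]

\begin{lemma}\label{lem:CS}
Let $k^\sharp=(k+1)2^{2^k}$ and $0<\eps\le1$. Let $\nu,\nu',\rho_1,\dots,\rho_k$ be bounded, integrable, non-negative functions. Assume that $|I(\mathcal W)-1|\le\eps$ for every non-empty set of at most $k^\sharp$ words of length $l\le k^\sharp$ labeled with these functions. If $|\varphi_i|\le\rho_i$ for all $i$, then
\[
  \EE_{d\in\cD}\int_\Omega(\nu-\nu')(\sigma_0(d)\omega)\prod_{i=1}^k\varphi_i(\sigma_i(d)\omega)\,d\omega\ll_k\eps^{1/k^\sharp}.
\]
\end{lemma}

\begin{proof}
The left-hand side is $I(\mathcal W)$ for the words $0,1,\dots,k$ of length one, labeled $\nu-\nu',\varphi_1,\dots,\varphi_k$.

We describe an operation on labeled sets. Fix a position $j$ and a letter $i$, and call a word \emph{outer} if it has $i$ at position $j$. Suppose that outer words exist, and that none is labeled $\nu-\nu'$. After the substitution $\omega\mapsto\sigma_i(d_j)^{-1}\omega$, the outer factors do not depend on $d_j$. Bound them by their majorants and apply the Cauchy--Schwarz inequality, duplicating $d_j$ into $d_j,d_j'$. Then substitute $\omega\mapsto\sigma_i(d_j)\sigma_i(d_j')\omega$. Since $G$ is abelian, we get
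\[
  I(\mathcal W)^2\le2I(\mathcal W'),
\]
where $\mathcal W'$ is as follows. In an outer word, the letter at position $j$ becomes the pair $(i,i)$, and a label $\varphi_a$ becomes $\rho_a$. Any other word, with letter $\beta$ at position $j$, is replaced by two words with the same label, having $(\beta,i)$ and $(i,\beta)$ there. The new words are again distinct.

We proceed in stages $i=k,k-1,\dots,1$. At stage $i$, we run through the positions present at the start of the stage and apply the operation with letter $i$ whenever there is an outer word. A word labeled $\varphi_a$ always contains the letter $a$. Hence no label $\varphi_i$ survives stage $i$. At the start of stage $i$, the words labeled $\nu-\nu'$ only have letters in $\{0,i+1,\dots,k\}$, so they are never outer.

After fewer than $2^k$ operations, all labels are $\rho_a$ or $\nu-\nu'$, and the latter occurs. Expanding the differences shows that the final value of $I$ is $O_k(\eps)$.
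\end{proof}

\section{Square-integrable models for norms}\label{sec:models}

Here we combine \eqref{eq:identity} with Lemma~\ref{lem:CS}. The important feature of the result is that its constants do not depend on the number of linear polynomials.

\begin{definition}
An \emph{admissible system} consists of a finite set $V$ of \emph{vertices}, distinct integers $b_v$ and positive integers $A_v$ for $v\in V$, and $\hm\in\widehat\ZZ$, such that each $(\hm+b_v)/A_v$ is the norm of a unit of $\OO_K\otimes\widehat\ZZ$.
\end{definition}

Suppose that a probability space has $\sigma$-algebras $\cA_v$ indexed by $V$. For an $\cA_v$-measurable function $\xi$, put
\[
  \|\xi\|_{[k]}=\sup\Bigl|\EE\,\xi\prod_{u\in U}\varphi_u\Bigr|.
\]
The supremum is over $U\subset V\setminus\{v\}$ with $|U|\le k$ and over $\cA_u$-measurable $\varphi_u$ with $|\varphi_u|\le1$. The vertex $v$ will be clear from the context.

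\begin{prop}\label{prop:model}
Let $k_0\ge1$. There are positive constants $c_0,C_0,C_1$ and $C(k,\eps)$, depending only on $K$, $k_0$ and the displayed arguments, with the following property.

Fix an admissible system and integers $M_0\ge1$ and $k_1\ge k_0$. There is a sequence of finite probability spaces, each with $\sigma$-algebras $\cA_v$, a random integer $m\equiv\hm\pmod{M_0}$ and $\cA_v$-measurable functions $F_v\ge0$ and $g_v$, along which the following statements hold.
\begin{enumerate}
\item[(i)] If $F_v\ne0$, then $(m+b_v)/A_v\in\cN$.
\item[(ii)] We have $\EE g_v\ge c_0$ and $\|g_v\|_2\le C_1$. For fixed $R\ge1$,
\[
  \Bigl|\EE\,(F_v-g_v^{[R]})\prod_{u\in U}\varphi_u\Bigr|\le C_1/R+o(1),
\]
uniformly for $U\subset V\setminus\{v\}$ with $|U|\le k_0$ and $\cA_u$-measurable $\varphi_u$ with $|\varphi_u|\le1+F_u$.
\item[(iii)] For fixed $\eps>0$, there is an $\cA_v$-measurable $g_{v,\eps}$ with $\|g_{v,\eps}\|_2\le C_1$ and $\|g_{v,\eps}-C_0\|_{[k_0]}\le\eps+o(1)$.
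\item[(iv)] Let $g$ be $g_v$ or $g_{v,\eps}-g_v$, and let $k_0\le k\le k_1$. There are $\cA_v$-measurable $g'$ and $F'\ge0$ with
\[
  \|g'\|_2\le C(k,\eps),\qquad\|g-g'\|_{[k_0]}=o(1),\qquad\|g'-F'\|_{[k]}=o(1).
\]
\end{enumerate}
\end{prop}

We need two lemmas. The first provides the numbers $y$ and $q$ in \eqref{eq:identity}.

\begin{lemma}\label{lem:seeds}
Fix integers $B\ge2$ and $M_1\ge1$ and a finite set $\mathcal H\subset\ZZ$ containing $0$. Along a sequence $Y\to\infty$, there is $w\to\infty$ with $w\le\log\log Y$ for which the following holds, where $W=M_1\prod_{p\le w}p$.

There are a positive multiple $q\le Y$ of $W$ with $\sum_{p\mid q,\,p>w}1/p=o(1)$, and a set $\cY$ of at least $Y^{1/2}$ integers prime to $q$, such that for $y\in\cY$ and $b\in\mathcal H$ the number $y+bq$ is $1$ modulo $W$ and is a product of $B$ split primes, each at most $Y^{2/B}$.
\end{lemma}

\begin{proof}
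Put $W_0=W/M_1$ and $\delta=W_0/(\phi(W_0)\log Y)$. Let $\mathcal S$ be the set of integers in $[Y,2Y]$ that are $1$ modulo $W$ and are products of $B$ split primes from $[Y^{1/(2B)},Y^{2/B}]$. To count its elements, choose the first $B-1$ primes in $[Y^{1/B},Y^{1/B+1/(2B^2)}]$. Require the Frobenius of the last one in $L(\zeta_W)/\QQ$ to be the inverse of the product of theirs. If $w$ grows slowly enough, Chebotarev's theorem gives $|\mathcal S|\gg\delta Y/W_0$.

Fix $l$ larger than $B$ and than the diameter of $\mathcal H$. The relative Szemer\'edi theorem \cite[Theorem~3.5]{GT08} says that a non-negative function of mean $\gg1$ below an $l$-pseudorandom measure has average $\gg1$ over $l$-term progressions. We use the measure of \cite[Definition~9.3]{GT08}, which is shown to be pseudorandom in \cite[\S9]{GT08}. It is a sieve weight for the integers that are $1$ modulo $W_0$ in a dyadic interval, which we take to be $[Y,2Y]$. It is $\gg\delta^{-1}$ at the integers free of primes below $Y^{1/(2B)}$. Hence $\mathcal S$ contains $\gg\delta^l(Y/W_0)^2$ increasing $l$-term progressions.

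By the upper bound sieve, the number of them with a given difference $q$ is
\[
  \ll\delta^l\frac{Y}{W_0}\mathfrak S(q),\qquad\mathfrak S(q)=\prod_{p\mid q,\,p>w}(1+1/p)^l .
\]
Over the multiples $q\le Y$ of $W_0$, the mean of $\mathfrak S(q)^2$ is $O(1)$ and the mean of $\sum_{p\mid q,\,p>w}1/p$ is $O(1/w)$. By Cauchy--Schwarz, we may discard those $q$ for which this sum exceeds $w^{-1/2}$. We also discard the $O(Y^{2-1/(2B)})$ progressions whose terms have a common prime factor. Some $q$ is the difference of $Y^{1-o(1)}$ of the remaining progressions.
\end{proof}

The second lemma collects sieve estimates. Let $H\to\infty$. Let $Q$ be a squarefree integer that has no prime factor above $\log H$ and is divisible by all primes up to some $w\to\infty$. Call $u(j)=aj+b$ \emph{reduced} if $1\le a\le H^{o(1)}$, $|b|\le2a$, the prime factors of $a$ are exactly those of $Q$, and $b$ is the norm of a unit of $\OO_K/a\OO_K$. Averages in $j$ are over the integers of $(H,2H]$.

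Fix a smooth real function $\chi$ supported on $[-1,1]$ with $\chi(0)=1$, and put $c_\chi=\int_0^\infty\chi'^2$. With a small constant $\theta_0=\theta_0(K)>0$, define
\begin{align*}
  F(u)&=\frac{\phi(Q)}{Q}\log H\cdot1\bigl[u\in\cN,\ \text{$u$ has no prime factor $\le H^{\theta_0}$}\bigr],\\
  \nu_\theta(u)&=\frac{\phi(Q)}{c_\chi Q}\,\theta\log H\,\Bigl(\sum_{d\mid u}\mu(d)\chi\Bigl(\frac{\log d}{\theta\log H}\Bigr)\Bigr)^2 .
\end{align*}
For $\theta\le\theta_0$, we have $F\le(c_\chi/\theta)\nu_\theta$.

\begin{lemma}\label{lem:sieve}
Fix $l\ge1$ and $0<\beta\le\theta\le1/(5l)$. Let $u,u_1,\dots,u_l$ be reduced.
\begin{enumerate}
\item[(a)] We have $\EE_jF(u(j))\gg_K1$.
\item[(b)] We have $\EE_j\prod_i\nu_\theta(u_i(j))\ll(\log H)^{O_l(1)}$. This average is $1+o(1)$ if the primes modulo which two of the $u_i$ have a common zero have reciprocal sum $o(1)$.
\item[(c)] Those $j$ for which $u(j)$ has a prime factor $\le H^\beta$ contribute $O(\beta/\theta)+o(1)$ to $\EE_j\nu_\theta(u(j))$.
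\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a closed ball $\mathcal R\subset K\otimes\RR$ on which $4/3<N<5/3$. We sieve the $\alpha\in\OO_K\cap(aH)^{1/n}\mathcal R$ with $N(\alpha)\equiv b\pmod a$. They fill at least $|(\OO_K/a)^\times|/\phi(a)$ classes modulo $a$. Let $d\le H^{1/(3n)}$ be squarefree and prime to $a$. In each class, the proportion of $\alpha$ with $d\mid N(\alpha)$ is $\varrho(d)+O(adH^{-1/n})$, where $\varrho$ is multiplicative and
\[
  1-\varrho(p)=\prod_{\mathfrak p\mid p}(1-1/N(\mathfrak p))\ge(1-1/p)^n .
\]
For small $\theta_0$, the fundamental lemma \cite[Chapter~6]{FI} and Mertens' theorem for $K$ leave $\gg_K aH/(\phi(a)\log H)$ elements whose norm has no prime factor $\le H^{\theta_0}$. Each such norm has $O_K(1)$ prime factors, so it comes from $O_K(1)$ elements of our region. This proves (a).

(b) We follow \cite[Appendix~D]{GT10}. Put $R=H^\theta$. Expand the divisor sums and replace $j$ by a uniform element of $\widehat\ZZ$, with error $O(R^{2l}/H)$. Write $\chi(x)=\int\psi(\xi)e^{-(1+\mathrm i\xi)x}d\xi$ with $\psi$ rapidly decreasing. The average of the product of the squared divisor sums becomes the integral of $\prod_{p\nmid Q}E_p$ against $\prod_i\psi(\xi_i)\psi(\xi_i')$, where
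\[
  E_p=\EE_{j\bmod p}\prod_i\bigl(1-1_{p\mid u_i(j)}p^{-s_i}\bigr)\bigl(1-1_{p\mid u_i(j)}p^{-s_i'}\bigr),
\]
$s_i=(1+\mathrm i\xi_i)/\log R$, and $s_i'$ is defined likewise. We always have $E_p=1+O_l(p^{-1-1/\log R})$. This gives the first assertion, and lets us restrict to $|\xi_i|,|\xi_i'|\le(\log R)^{1/2}$. Moreover,
\[
  E_p=\bigl(1+O_l(p^{-2})\bigr)\prod_i\frac{(1-p^{-1-s_i})(1-p^{-1-s_i'})}{1-p^{-1-s_i-s_i'}},
\]
with $p^{-1}$ in place of $p^{-2}$ if two of the $u_i$ have a common zero modulo $p$. In our range, $|s_i|\sum_{p\mid Q}(\log p)/p=o(1)$, and similarly for $s_i'$. So the pole of the zeta function gives
\[
  \prod_{p\nmid Q}E_p=(1+o(1))\prod_i\frac{Q}{\phi(Q)}\frac{s_is_i'}{s_i+s_i'} .
\]
By \cite[Lemma~D.2]{GT10}, the integral of $\psi(\xi)\psi(\xi')ss'/(s+s')$ is $c_\chi/\log R$. The second assertion follows.

(c) Repeat this computation for $l=1$ with the extra condition $p\mid u(j)$, where $p\nmid Q$. It replaces $E_p$ by
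\[
  p^{-1}(1-p^{-s})(1-p^{-s'})\ll(1+|\xi|)\frac{\log p}{p\log R}.
\]
Now sum over $p\le H^\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Let $B$ be large in terms of $k_1$. Apply Lemma~\ref{lem:seeds} with $M_1=M_0\prod_vA_v$ and $\mathcal H=\{0\}\cup\{b_v:v\in V\}$. Put $s=\lfloor Y^{2/B}\rfloor$ and $H=\lfloor\exp(s^4)\rfloor$, so that
\begin{equation}\label{eq:many}
  |\cY|\ge(\log H)^{B/16}.
\end{equation}
Let $\mathcal P$ be the set of primes $p\le s$ not dividing $q$. Let $Q$ be the product of these and of the primes up to $w$.

\emph{The group.} Let $G$ be the group of positive $\mathcal P$-units that are $1$ modulo $qW$. Fix $y_0\in\cY$, and for $y\in\cY$ put
\[
  \gamma_v(y)=\frac{y}{y+b_vq},\qquad\tau_v(y)=\frac{\gamma_v(y)}{\gamma_v(y_0)} .
\]
Since $y(y_0+b_vq)-y_0(y+b_vq)=b_vq(y-y_0)$, we have $\tau_v(y)\in G$. The exponents of $\tau_v(y)$ at all primes are $O(B)$.

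Let $G_a$ consist of the elements of $G$ whose exponents are all at most $a$ in absolute value. Then $|G_{s^2}|\le(3s^2)^s$. By the pigeonhole principle, some $a\le s^2$ has $|G_{a+\sqrt s}|=(1+o(1))|G_a|$. Put $\cB=G_a$. Then
\begin{equation}\label{eq:folner}
  |\cB\cap\sigma\cB|=(1+o(1))|\cB|\qquad\text{uniformly for $\sigma\in G_{\sqrt s}$.}
\end{equation}

\emph{The linear forms.} Put $Q_1=\prod_{p\in\mathcal P}p^{2s^2}$. Choose $x_0\in[qWQ_1]$ with $Q_1\mid x_0$ and $x_0\equiv q\hm-1\pmod{qW}$, and put $x(j)=x_0+qWQ_1j$. For $\gamma\in\cB$, define
\[
  u_v(\gamma,j)=\frac{x(j)\gamma\gamma_v(y_0)+1}{qA_v}.
\]
The numerator is an integer. Modulo $qW$, it is congruent to
\[
  q\,\frac{\hm y_0+b_v}{y_0+b_vq}\equiv q(\hm+b_v).
\]
Hence $u_v$ is an integer congruent to $(\hm+b_v)/A_v$ modulo $W/A_v$. It is a unit at the primes of $\mathcal P$, which are unramified once $w$ is large. Its coefficient of $j$ is $WQ_1\gamma\gamma_v(y_0)/A_v=\exp(O(s^3))$. By admissibility, $u_v(\gamma,\cdot)$ is reduced.

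Let $\Omega$ be the set of pairs $(\gamma,j)$ with $\gamma\in G$ and $H<j\le2H$, each of mass $1/(|\cB|H)$. The group $G$ acts on the first coordinate. We regard $F(u_v)$ and $\nu_\theta(u_v)$ as functions on $\Omega$ that vanish for $\gamma\notin\cB$.

\emph{The hypothesis of Lemma~\ref{lem:CS}.} Let $k\le k_1$, and fix $\theta\le\theta_k:=\min(\theta_0,1/(5(2k)^\sharp))$. Put $\rho_u=(1_\cB+\nu_\theta(u_u))/2$ for $u\in V$. Fix $v\in V$ and sets $U,U'\subset V\setminus\{v\}$ of size at most $k$. Take $\cD=\cY^2$ and $\sigma_0=1$. The other $\sigma_i(y,y')$ are $\tau_u(y)/\tau_v(y)$ for $u\in U$ and $\tau_u(y')/\tau_v(y')$ for $u\in U'$.

Consider a set of at most $(2k)^\sharp$ words $\alpha$, each attached to a vertex $u(\alpha)$ and labeled $1_\cB$ or $\nu_\theta(u_{u(\alpha)})$. Two different words differ at some position. So the quotient of the corresponding numbers $\sigma_\alpha(\dd)\gamma_{u(\alpha)}(y_0)$ is a non-constant fractional linear function of one of the variables from $\cY$, whatever the others are. Hence these numbers are distinct except for a proportion $O(1/|\cY|)$ of the $\dd$. The exceptions contribute $o(1)$ by \eqref{eq:many}, the first part of Lemma~\ref{lem:sieve}(b) and the choice of $B$.

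For the other $\dd$, let $p$ be a prime modulo which two of our forms have a common zero. Then $p\nmid Q$. Either $p\mid q$ and $p>w$, or $p>s$ and the above quotient is $1$ modulo $p$. The quotient has height $s^{O(1)}$, so there are $O(1)$ primes of the second kind. By Lemma~\ref{lem:sieve}(b) and \eqref{eq:folner}, we get $I(\mathcal W)=1+o(1)$. The same is true with any fixed number of further translates of $1_\cB$ of this kind as factors.

\emph{The models.} A \emph{dual function} of order $k$ at $v$ is a function
\[
  \Phi(\omega)=\pm\EE_{y\in\cY}\prod_{u\in U}\varphi_u\bigl(\tau_u(y)\tau_v(y)^{-1}\omega\bigr),\qquad|\varphi_u|\le\rho_u,
\]
with $U$ as above. Lemma~\ref{lem:CS} gives
\begin{equation}\label{eq:dual}
  \int_\Omega(\nu_\theta(u_v)-1_\cB)\,\Phi\Phi'=o(1)
\end{equation}
uniformly for dual functions $\Phi,\Phi'$, and hence on their convex hull. Suppose that $0\le f\le C\nu_\theta(u_v)$. For $\Phi$ in this hull, Cauchy--Schwarz and \eqref{eq:dual} give
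\[
  \int f\Phi\le2C\|1_\cB\Phi\|_2+o(1).
\]
By the minimax theorem in finite dimension, there is a function $g$ supported on $\gamma\in\cB$ with $\|g\|_2\le2C$ and $\int(f-g)\Phi=o(1)$ uniformly for all dual functions. We call it a \emph{model of order $k$} for $f$.

Put $\nu=\nu_{\theta_{k_0}}$ and $C_0=1+c_\chi/\theta_{k_0}$. Let $\nu^\flat$ be the restriction of $\nu$ to the integers without prime factors $\le H^\beta$. By Lemma~\ref{lem:sieve}(c), we can choose $\beta=\beta(\eps)\le\theta_{k_0}$ so that $C_0\int(\nu-\nu^\flat)(u_v)\le\eps+o(1)$. Note that $F\le C_0\nu^\flat\le C_0\nu$. Let $F_v=F(u_v)$. Let $g_v$ and $g_{v,\eps}$ be models of order $k_0$ for $F_v$ and $C_0\nu^\flat(u_v)$, with respect to $\nu$.

The values of $u_v$ in the support of $\nu^\flat$ have at most $2/\beta$ prime factors. So with $\theta=\min(\beta,\theta_k)$, both $F_v$ and $C_0\nu^\flat(u_v)-F_v$ are $O_{k,\eps}(\nu_\theta(u_v))$. These two functions serve as $F'$ in (iv), and their models of order $k$ serve as $g'$.

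\emph{The probability space.} We take the uniform measure on the triples $(\gamma,j,y)$ with $\gamma\in\cB$ and $\gamma\tau_v(y)\in\cB$ for all $v$. Let $\cA_v$ be generated by the map to $(\gamma\tau_v(y),j)\in\Omega$, and pull back the functions attached to $v$ along this map. Put $m=y(x(j)\gamma+1)/q$. Then $m\equiv\hm\pmod W$, and \eqref{eq:identity} reads
\[
  m+b_v=(y+b_vq)\,A_v\,u_v(\gamma\tau_v(y),j).
\]
This proves (i).

Expectations on this space differ by $o(1)$ from the corresponding integrals over $\Omega\times\cY$. For products bounded by sieve weights, this follows from the above estimate with further translates of $1_\cB$. For a model times bounded functions, it follows from \eqref{eq:folner} and Cauchy--Schwarz. Hence (iii), (iv) and the first two bounds in (ii) follow from the construction, \eqref{eq:dual} and Lemma~\ref{lem:sieve}(a).

Finally, the product in (ii) gives at most $(2C_0)^{k_0}$ times a dual function $\Phi$. We have $|\Phi|\le\Phi_0$, where $\Phi_0$ is formed with $\varphi_u=\rho_u$. Expanding the square gives $\|1_\cB(\Phi_0-1)\|_2=o(1)$. Therefore
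\[
  \Bigl|\int(F_v-g_v^{[R]})\Phi\Bigr|\le\|g_v-g_v^{[R]}\|_1+o(1)\le4C_0^2/R+o(1).\qedhere
\]
\end{proof}

\section{Norms in admissible systems}\label{sec:recurrence}

We now show that one pattern of a rich enough configuration consists of norms.

Let $\cC=[r]^J\times[M]^r$, and let $\ee_1,\dots,\ee_r$ be the standard basis of $\ZZ^r$. A \emph{combinatorial line} $(\omega^1,\dots,\omega^r)$ in $[r]^J$ is given by a non-empty set $I\subset[J]$ on which $\omega^i$ is constantly $i$, while all $\omega^i$ agree outside $I$. A \emph{corner} is an $r$-tuple of points of $\cC$ of the form
\[
  (\omega^i,\gamma+a\ee_i)_{i\in[r]},
\]
with $(\omega^i)$ a combinatorial line, $\gamma\in\ZZ^r$ and $a\in\ZZ$. The number of corners has order $M^{r+1}$ for fixed $r$ and $J$. Let $\Gamma(f_1,\dots,f_r)$ be the average over all corners of the product of the values of $f_i$ at the $i$-th point.

A \emph{chart} in $V$ is a map $\pi:\cC\to V$ that is injective on every corner and on every line $\{\omega\}\times(x+\ZZ(\ee_i-\ee_j))$.

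\begin{theorem}\label{thm:recurrence}
There are integers $J,M$ and a number $\eta>0$, depending only on $K$ and $r$, with the following property. Consider an admissible system, a non-empty finite family of charts $\pi$ in $V$, and a non-empty finite family $\cE$ of $r$-tuples of distinct vertices. Assume that
\begin{equation}\label{eq:discrepancy}
  \Bigl|\EE_{(v_1,\dots,v_r)\in\cE}\prod_if_i(v_i)-\EE_\pi\Gamma(f_1\circ\pi,\dots,f_r\circ\pi)\Bigr|\le\eta
\end{equation}
for all $f_i:V\to[-1,1]$. Then for every $M_0\ge1$, there are $(v_1,\dots,v_r)\in\cE$ and an integer $m\equiv\hm\pmod{M_0}$ with $(m+b_{v_i})/A_{v_i}\in\cN$ for all $i$.
\end{theorem}

We prepare the proof with three lemmas. Put $d=\binom r2$ and $k_0=2^d\ge r$.

Suppose that a probability space with $\sigma$-algebras $\cA_v$ is given. An \emph{array} is a family $\xi=(\xi_\hh)_{\hh\in[M]^d}$ in which $\xi_\hh$ is $\cA_{v(\hh)}$-measurable, for a map $\hh\mapsto v(\hh)$ that is injective in each variable separately. We write $\|\xi\|_2$ and $\|\xi\|_{[k]}$ for the maxima over $\hh$. A \emph{cut set} in $[M]^d$ is a set $E_1\cap\dots\cap E_d$, where membership in $E_l$ does not depend on $h_l$. Put
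\[
  \cut(\xi)=\EE\max_{E\text{ cut set}}\EE_\hh\,\xi_\hh1_E(\hh).
\]
There is no absolute value here, and $E$ may depend on the random outcome.

\begin{lemma}\label{lem:cut}
For $C\ge1$ and $0<\beta\le1$, there is $\beta'>0$ such that every array with $M\ge1/\beta'$, $\|\xi\|_2\le C$ and $\|\xi\|_{[k_0]}\le\beta'$ satisfies $\cut(\xi)<\beta$.
\end{lemma}

\begin{proof}
Suppose that $\cut(\xi)\ge\beta$. For $\iota\in\{0,1\}^j$, let $\hh^\iota$ arise from $\hh$ by replacing $h_l$ with a new variable $h_l'$ whenever $\iota_l=1$. We show for $j=0,\dots,d$ that
\begin{equation}\label{eq:induction}
  \EE\,\EE_{\hh,h_1',\dots,h_j'}\ \xi_\hh\prod_{\iota\ne0}\varphi_{\iota,\hh^\iota}\prod_{l>j}B_l\ge\beta_j .
\end{equation}
Here $\beta_j\in(0,1]$ depends only on $C$ and $\beta$, the $\varphi_\iota$ are arrays bounded by $1$, and $B_l$ is a random function bounded by $1$ that does not depend on $h_l$. The case $j=0$ is our assumption.

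Given \eqref{eq:induction}, let $Z$ be the product of its factors other than $\xi_\hh$ and $B_{j+1}$, and let $\Pi$ denote averaging over $h_{j+1}$. Taking norms over the outcome and all variables, we have $\|\Pi(\xi Z)\|_1\ge\beta_j$.

Let $R$ run through $R_0,R_0^2,R_0^4,\dots$, where $R_0=16C^2/\beta_j^2$. The functions $\xi^{[R^2]}-\xi^{[R]}$ have disjoint supports. So one of them, with $R$ bounded in terms of $C$ and $\beta_j$, has $L^2$-norm at most $\beta_j/4$. For this $R$, put $A=\|\Pi(\xi^{[R]}Z)\|_2$. Then $A\ge\beta_j-C^2/R\ge\beta_j/2$, and
\[
  \langle\Pi(\xi Z),\Pi(\xi^{[R]}Z)\rangle\ge A^2-A\beta_j/4-R\cdot C^2/R^2\ge\beta_j^2/16 .
\]
After division by $R$, this is \eqref{eq:induction} for $j+1$.

For $j=d$, the probability that $v(\hh^\iota)=v(\hh)$ for some $\iota\ne0$ is at most $2^d/M$. Hence $\beta_d\le\|\xi\|_{[k_0]}+2^dC/M$, which is false for small $\beta'$.
\end{proof}

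The next lemma is the source of positivity. Its proof estimates the maximum over cut sets by sampling, as in \cite{AVKK}, and makes the maximizer stable by exponential weighting, a device used in \cite{BNS}.

\begin{lemma}\label{lem:positive}
Consider a sequence of arrays $g$ with $M\to\infty$ and $\|g\|_2=O(1)$. Assume that for every fixed $k\ge k_0$ there are arrays $g'$ and $F'\ge0$ on the same vertices with
\[
  \|g'\|_2=O_k(1),\qquad\|g-g'\|_{[k_0]}=o(1),\qquad\|g'-F'\|_{[k]}=o(1).
\]
Then $\cut(-g)=o(1)$.
\end{lemma}

\begin{proof}
Fix $\beta>0$. Truncating and rounding $g$, we get an array $f$ with $\|g_\hh-f_\hh\|_1\le\beta$ whose values lie in a fixed finite subset of some interval $[-R,R]$.

Fix a large integer $a$. Choose $h_{l,i}\in[M]$ independently and uniformly for $l\in[d]$ and $i\in[a]$. For $\ii\in[a]^d$, let $f_\ii$ be the entry of $f$ at $(h_{1,i_1},\dots,h_{d,i_d})$, and similarly for the other arrays. A cut set of $[M]^d$ pulls back to one of $[a]^d$, and the sample average is unbiased. Hence
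\[
  \cut(-f)\le\EE\max_E\ a^{-d}\sum_{\ii\in E}(-f_\ii),
\]
where $E$ runs over the at most $2^{da^{d-1}}$ cut sets of $[a]^d$.

Choose $E$ at random with probability proportional to $\exp(-a^{-1/2}\sum_{\ii\in E}f_\ii)$, and let $p_\ii$ be the probability that $\ii\in E$. The entropy of $E$ is at most $da^{d-1}$. So the maximum above is at most $\EE_\ii(-f_\ii p_\ii)+da^{-1/2}$. Define $p_\ii'$ like $p_\ii$, but with the single entry $f_\ii$ replaced by $0$. This changes the logarithm of the odds of $\ii\in E$ by at most $Ra^{-1/2}$, so $|p_\ii-p_\ii'|\le Ra^{-1/2}$. For $a$ large enough, we obtain
\[
  \cut(-g)\le3\beta-\EE\,\EE_\ii\,g_\ii p_\ii' .
\]

Now $p_\ii'$ is a function of the $f_\jj$ with $\jj\ne\ii$. It is thus a combination, with coefficients in $[0,1]$, of boundedly many products $\Psi=\prod_{\jj\ne\ii}1[f_\jj=c_\jj]$. As a function of $(h_{1,i_1},\dots,h_{d,i_d})$, each $\Psi$ is the indicator of a cut set. Take $k=\max(k_0,a^d)$. Lemma~\ref{lem:cut}, applied to $\pm(g-g')$, gives $\EE(g_\ii-g_\ii')\Psi=o(1)$. With probability $1-o(1)$, the vertex of $\ii$ differs from those of all $\jj\ne\ii$. When it does, the expectation of $g_\ii'\Psi$ is within $o(1)$ of that of $F_\ii'\Psi\ge0$. Hence $\EE g_\ii\Psi\ge-o(1)$, and $\cut(-g)\le3\beta+o(1)$.
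\end{proof}

\begin{lemma}\label{lem:dense}
For $0<\delta\le C$, there are $J$ and $c_1>0$ such that, for all large $M$, every random function $f:\cC\to[0,C]$ with expected mean at least $\delta$ satisfies $\EE\,\Gamma(f,\dots,f)\ge c_1$.
\end{lemma}

\begin{proof}
By the density Hales--Jewett theorem \cite{FK}, we can choose $J$ so that every subset of $[r]^J$ of density at least $\delta/(4C)$ contains a combinatorial line. Put $M'=\lfloor\delta M/(4CJ)\rfloor$. Choose $x\in[M]^r$ and $a_1,\dots,a_J\in[M']$ uniformly, and consider
\[
  \omega\mapsto f\Bigl(\omega,x+\sum_la_l\ee_{\omega_l}\Bigr),
\]
with $f$ extended by zero. Its expected mean is at least $3\delta/4$. So with probability at least $\delta/(4C)$ its mean is at least $\delta/2$, and then it is at least $\delta/4$ on a combinatorial line. This line gives a corner on which $f\ge\delta/4$. A given corner arises with probability at most $1/(M^rM')$. Hence the expected number of such corners is $\gg M^{r+1}$.
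\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Take $c_0,C_0,C_1$ from Proposition~\ref{prop:model}, with $c_0\le C_0$. Take $J,c_1$ from Lemma~\ref{lem:dense} with $\delta=c_0/2$ and $C=C_0$. Choose $R_1,\dots,R_r\ge1$ so that
\[
  \kappa=\sum_{i=1}^r\frac{R_1\cdots R_{i-1}}{R_i}
\]
is small enough in terms of $r$ and these constants.

\textbf{Claim:} There is $M\ge k_0$ such that, for every admissible system, every $M_0$ and every chart $\pi$, all late enough spaces of Proposition~\ref{prop:model} with $k_1=M$ satisfy
\begin{equation}\label{eq:claim}
  \EE\,\Gamma(g^{[R_1]},\dots,g^{[R_r]})\ge c_1/2,\qquad\text{where }g(\omega,x)=g_{\pi(\omega,x)} .
\end{equation}

Suppose not. For each $M$, choose a counterexample so late in its sequence that the terms $o(1)$ in (iii) and (iv) are at most $1/M$ for all $k\le M$ and $\eps\in\{1,1/2,\dots,1/M\}$. Now let $M\to\infty$.

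Let $\delta_1,\dots,\delta_d$ be the vectors $\ee_i-\ee_j$ with $i<j$. Call $E\subset[M]^r$ a \emph{cell} if it is cut out by $d$ subsets of $\ZZ^r$, the $l$-th of which is invariant under translation by $\delta_l$. For $f$ on $[M]^r$, put $\|f\|_\square=\max_EM^{-r}|\sum_Ef|$. Extending $f$ by zero, we have
\[
  \sum_Ef=\sum_{x\in\ZZ^r}\EE_{\hh\in[M]^d}(f1_E)\Bigl(x+\sum_lh_l\delta_l\Bigr).
\]
Only $O(M^r)$ values of $x$ contribute, and for each of them $E$ pulls back to a cut set. Through $\pi$, our functions give arrays in $\hh$; points outside $[M]^r$ are treated as new vertices with trivial $\sigma$-algebra.

By (iv), Lemma~\ref{lem:positive} applies to the arrays coming from $g_v$ and from $g_{v,\eps}-g_v$. By (iii), Lemma~\ref{lem:cut} applies to those coming from $g_{v,\eps}-C_0$. Since $\eps$ is arbitrary, we find for each $\omega$ that
\begin{equation}\label{eq:onesided}
  \EE\max_E\sum_{x\in E}(-g(\omega,x))=o(M^r),\qquad
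  \EE\max_E\sum_{x\in E}(g(\omega,x)-C_0)=o(M^r).
\end{equation}

Next we use the weak regularity argument of Frieze and Kannan \cite{FrK}. Fix $\beta>0$, and suppose that $g(\omega,\cdot)$ has mean square at most $\beta^{-2}$. Let $g^*$ be its conditional expectation on a partition of $[M]^r$ into cells, starting with the trivial one. If a cell witnesses $\|g(\omega,\cdot)-g^*\|_\square>\beta$, refine the partition by the $d$ sets defining it. This increases the mean square of $g^*$ by at least $\beta^2$. So we reach $\|g(\omega,\cdot)-g^*\|_\square\le\beta$ with $O_\beta(1)$ cells.

Put $\bar g(\omega,\cdot)=\min(C_0,\max(0,g^*))$. By \eqref{eq:onesided}, the expected mean of $|\bar g(\omega,\cdot)-g^*|$ is $o(1)$. If the mean square exceeds $\beta^{-2}$, put $\bar g(\omega,\cdot)=0$; this case contributes at most $C_1^2\beta$ to the expected error. Letting $\beta\to0$ slowly, we obtain a random function $\bar g:\cC\to[0,C_0]$ with
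\[
  \EE\|g(\omega,\cdot)-\bar g(\omega,\cdot)\|_\square=o(1)\qquad\text{for all $\omega$.}
\]
Its expected mean is at least $c_0-o(1)$, so $\EE\,\Gamma(\bar g,\dots,\bar g)\ge c_1$.

For any functions $f_1,\dots,f_r$ on $\cC$ and any $i$, we have
\[
  |\Gamma(f_1,\dots,f_r)|\ll_{r,J}\sum_\omega\|f_i(\omega,\cdot)\|_\square\prod_{j\ne i}\|f_j\|_\infty .
\]
Indeed, fix the combinatorial line and the coordinate $\gamma_i\in[M]$. In terms of $x=\gamma+a\ee_i$, the $j$-th point is $x+(x_i-\gamma_i)(\ee_j-\ee_i)$, and this is unchanged when $x$ is translated by $\ee_j-\ee_i$.

Replace $g^{[R_i]}$ by $\bar g$ for $i=r,r-1,\dots,1$ in turn. Since $\|g_v-g_v^{[R_i]}\|_1\le C_1^2/R_i$, the total error is $O(\kappa)+o(1)$. This gives \eqref{eq:claim} for large $M$, a contradiction. The claim is proved.

Finally, put $\eta=c_1/(8R_1\cdots R_r)$. By \eqref{eq:discrepancy} and \eqref{eq:claim}, in each late enough space some $(v_1,\dots,v_r)\in\cE$ satisfies $\EE\prod_ig_{v_i}^{[R_i]}\ge3c_1/8$. Replace $g_{v_i}^{[R_i]}$ by $F_{v_i}$ for $i=r,\dots,1$ in turn. By (ii), the total error is at most $C_1\kappa+o(1)$. Hence $\EE\prod_iF_{v_i}>0$, and (i) finishes the proof.
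\end{proof}

\section{Approximation on the torsors}\label{sec:approximation}

It remains to prove Proposition~\ref{prop:torsor}. We construct a configuration in a lattice of large rank and map it to $\ZZ$ by a linear form. The linear form is supplied by the following theorem of Matthiesen \cite{Mat}, as formulated in \cite[Conjecture~9.1, Theorem~9.14]{HW}. For a place $v$ of $\QQ$, let $N_v\subset\QQ_v^\times$ be the group of norms from $(L\otimes\QQ_v)^\times$.

\begin{theorem}[Matthiesen]\label{thm:matthiesen}
Let $a_1,\dots,a_k\in\QQ$ be distinct, and let $b_1,\dots,b_k\in\QQ^\times$. Let $S\supset S_L$ be a finite set of primes such that all $b_j$ are $S$-units. For $v\in S\cup\{\infty\}$, let $\vartheta_v\in\QQ_v$ satisfy $\vartheta_v-a_j\in b_jN_v$ for all $j$. Then there is $\vartheta\in\QQ$, arbitrarily close to the $\vartheta_v$, such that every prime $p\notin S$ with $v_p(\vartheta-a_j)>0$ for some $j$ is split.
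\end{theorem}

Let $\Delta$ be a finite set of non-zero vectors in a lattice $\Lambda$. Let $S(\Delta)$ consist of $S_L$, the primes up to $|\Delta|+1$, and the primes modulo which an element of $\Delta$ vanishes or two non-proportional elements become proportional.

\begin{lemma}\label{lem:form}
Let $d_1,\dots,d_k\in\Delta$ be pairwise non-proportional, and assume that some real linear form is positive on all of them. Let $S\supset S(\Delta)$ be finite, and let $\kappa_1,\dots,\kappa_k$ be positive $S$-units. For $p\in S$, let $\ell_p:\Lambda\to\ZZ_p$ be linear with $\ell_p(d_j)\in\kappa_jN_p$.

Then there are a linear form $\ell:\Lambda\to\ZZ$ and $\varpi\in\cN$ prime to $S$ such that:
\begin{enumerate}
\item[(a)] $\varpi^{-1}\ell$ is arbitrarily close to $\ell_p$ for $p\in S$;
\item[(b)] $\ell$ has no zero on $\Delta$, and $\ell(d_j)>0$;
\item[(c)] every prime $p\notin S$ dividing $\ell(d_j)$ is split, and divides $\ell(\delta)$ for no $\delta\in\Delta$ that is not proportional to $d_j$.
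\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin a new basis vector $d_0$ to $\Lambda$ and to $\Delta$, with $\kappa_0=1$ and $\ell_p(d_0)=1$. Choose an integral form $\ell'$ that is close to the $\ell_p$ and satisfies (b). Let $S'$ be the set of primes outside $S$ dividing some $\ell'(\delta)$.

Choose an integral form $\ell''$ whose values on $\Delta$ are non-zero and prime to $S'$, and such that
\[
  \ell'(\delta)\ell''(\delta')-\ell'(\delta')\ell''(\delta)\ne0
\]
for non-proportional $\delta,\delta'\in\Delta$. Let $S''$ be the set of primes outside $S\cup S'$ dividing one of these determinants or some $\ell''(\delta)$.

Apply Theorem~\ref{thm:matthiesen} to $S\cup S'\cup S''$ with $a_j=-\ell'(d_j)/\ell''(d_j)$ and $b_j=\kappa_j/\ell''(d_j)$. Its local condition says that $(\ell'+\vartheta_v\ell'')(d_j)\in\kappa_jN_v$. This holds with $\vartheta_p=p^{-[L:\QQ]}$ for $p\in S'$, and with $\vartheta_v=0$ at the other places. Write $\vartheta=\vartheta_1/\vartheta_2$ in lowest terms with $\vartheta_2>0$, and put $\ell=\vartheta_2\ell'+\vartheta_1\ell''$.

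Then (b) holds, and the values of $\ell$ on $\Delta$ are prime to $S'\cup S''$. Any other prime $p\notin S$ dividing $\ell(d_j)$ has $v_p(\vartheta-a_j)>0$ and divides none of the determinants. This gives (c). Finally, (a) holds with $\varpi=\ell(d_0)$, which is a product of split primes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torsor}]
Take $J,M,\eta$ from Theorem~\ref{thm:recurrence}.

\emph{The configuration.} Let $\Lambda_0$ be the lattice with basis $\mathbf u,\ff_0,\dots,\ff_J$. Let $V_0$ be the image of the map
\[
  \pi_0:\cC\to\Lambda_0,\qquad(\omega,x)\mapsto\mathbf u+\sum_{l=1}^Jh_{\omega_l}\ff_l+\Bigl(\sum_{i=1}^rx_ih_i\Bigr)\ff_0 .
\]
This is a chart. It maps a corner to a tuple $(\beta+h_i\delta)_i$ with $\beta\in\Lambda_0$ and $\delta=\sum_{l\in I}\ff_l+a\ff_0$. Looking at the coefficient of $\ff_l$ for some $l\in I$, we see that the line $\beta+\QQ\delta$ contains no other point of $V_0$.

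For a large integer $k$, put
\[
  \Lambda=\Lambda_0^{\otimes k},\qquad V=\{v_1\otimes\dots\otimes v_k:v_j\in V_0\}.
\]
Since every element of $V_0$ has $\mathbf u$-coefficient $1$, we have $|V|=|V_0|^k$. Fixing all factors but one and using $\pi_0$ in the remaining one gives $k|V|/|V_0|$ charts. In each of them choose one corner, independently and uniformly, and let $\cE$ be the family of their images.

By multilinearity, it suffices to test \eqref{eq:discrepancy} on functions with values $\pm1$. By Hoeffding's inequality, it fails with probability at most
\[
  2^{r|V|+1}\exp\bigl(-\eta^2k|V|/(2|V_0|)\bigr).
\]
So for large $k$ we can fix $\cE$ satisfying \eqref{eq:discrepancy}.

Write each $e\in\cE$ as $(v_{e,i})_i$ with $v_{e,i}=\beta_e+h_id_e$. The vector $d_e$ is a pure tensor in which exactly one factor has $\mathbf u$-coefficient $0$. Hence the line $\QQ d_e$ determines the chart, and the $d_e$ are pairwise non-proportional. Also, $\beta_e+\QQ d_e$ contains no vertices other than the $v_{e,i}$. Let $\Delta$ consist of the $d_e$ and all non-zero differences of vertices, and put $S_0=S(\Delta)$. It contains all primes up to $|V|$.

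Consider the real form on $\Lambda_0$ with $\ff_0\mapsto0$, $\ff_l\mapsto1$ for $l\ge1$, and a large value at $\mathbf u$. Its $k$-th tensor power is positive on every $d_e$.

\emph{The local conditions.} At a prime $p$, we consider pairs $(\ell_p,m_p)$ of a linear form $\Lambda\to\ZZ_p$ and an element of $\ZZ_p$. To such a pair we attach the numbers
\[
  t_e=\frac{m_p+\ell_p(\beta_e)}{\ell_p(d_e)},\qquad\text{so that}\quad
  t_e+h_i=\frac{m_p+\ell_p(v_{e,i})}{\ell_p(d_e)} .
\]

Let $(a_p)_{p\in S_L}$ represent $\mathfrak c$, and put $a_p=1$ for the other $p\in S_0$. Let $E$ be a large multiple of $[L:\QQ]$, and put $D=\prod_{p\in S_0}p^{EJ}$. For $p\in S_0$, we impose the open conditions
\begin{equation}\label{eq:local0}
  \ell_p(d_e)\in a_p^{-1}\QQ_p^{\times[L:\QQ]},\qquad v_p(\ell_p(d_e))\le v_p(D),\qquad m_p+\ell_p(v)\in\ZZ_p^{\times n}
\end{equation}
for all $e$ and $v$. To satisfy them, take the form on $\Lambda_0$ with $\mathbf u\mapsto1$, $\ff_0\mapsto0$ and $\ff_l\mapsto p^{El}$ for $l\ge1$. Let $\ell_p$ be $a_p^{-1}$ times its $k$-th tensor power, and let $m_p=1-a_p^{-1}$.

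Assume that with this $D$, the property in the proposition fails for every $S\supset S_0$ and every $\cU$. We go through the $e\in\cE$ one by one, starting from $S=S_0$. At each step we have a finite set $S$ and a non-empty open set of $(\ell_p,m_p)_{p\in S}$ satisfying all conditions imposed so far. Its image $\cU\subset\QQ_S$ under $t_e$ is open, as one sees by varying the $m_p$. Our assumption gives data $\Sigma_e,\lambda_e,\alpha_{e,i},\cU_e'$ as in the proposition such that
\begin{equation}\label{eq:blocked}
  \text{no $t\in\QQ\cap\cU_e'$ has $t+h_i\in\lambda_eN(D^{-1}\alpha_{e,i}\OO_K)$ for all $i$.}
\end{equation}

Let $\rho_e$ be a high power of $\prod_{p\in\Sigma_e}p^{[L:\QQ]}$. Then $\rho_e\alpha_{e,i}\in\OO_K$, and the numbers $\kappa_e=\rho_e^n/\lambda_e$ and $N(\rho_e\alpha_{e,i})$ are integers divisible by all $p\in\Sigma_e$. We add $\Sigma_e$ to $S$ and impose $t_e\in\cU_e'$. For $p\in\Sigma_e$, we also impose
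\begin{equation}\label{eq:local1}
\begin{gathered}
  v_p(\ell_p(d_e))=v_p(\kappa_e),\qquad v_p(m_p+\ell_p(v_{e,i}))=v_p(N(\rho_e\alpha_{e,i})),\\
  \ell_p(\delta)\in\ZZ_p^\times\quad\text{for all $\delta\in\Delta$ not proportional to $d_e$.}
\end{gathered}
\end{equation}
These conditions are open, and they can be met. Indeed, pick a point of $\cU_e'$. Its components at the old primes are attained, by the definition of $\cU$. For $p\in\Sigma_e$, we have $p\notin S(\Delta)$, so there is $\ell_p$ with $\ell_p(d_e)=\kappa_e$ that satisfies the second line. Then take $m_p=\kappa_et_p-\ell_p(\beta_e)$, where $t_p$ is the component at $p$.

\emph{The admissible system.} Let $S$ be the final set of primes, and fix $(\ell_p,m_p)_{p\in S}$ satisfying all conditions. By \eqref{eq:local0} and \eqref{eq:local1}, we have $\ell_p(d_e)\in\kappa_eN_p$ for all $p\in S$ and $e\in\cE$. Lemma~\ref{lem:form} gives $\ell$ and $\varpi$ such that $(\varpi^{-1}\ell,m_p)_{p\in S}$ still satisfies all conditions. Thus
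\[
  \ell(d_e)=\sigma_e^n\kappa_eq_e,
\]
where $\sigma_e\mid D$, and the $q_e$ are pairwise coprime products of split primes outside $S$. Put
\[
  b_v=\ell(v),\qquad A_v=\prod_{(e,i):\,v_{e,i}=v}q_eN(\rho_e\alpha_{e,i}).
\]
The $b_v$ are distinct. Each factor of $A_v$ lies in $\cN$ and is prime to $S_0$.

Define $\hm\in\widehat\ZZ$ as follows. For $p\in S$, put $\hm_p=\varpi m_p$. For $p\mid q_e$, put $\hm_p=\ell(d_e)t_p-\ell(\beta_e)$, where $t_p\in\ZZ_p$ makes all $t_p+h_i$ units. For the remaining $p$, which exceed $|V|$, choose $\hm_p$ so that all $\hm_p+b_v$ are units.

Suppose that $p\in\Sigma_e$ or $p\mid q_e$. Then $\hm_p+b_{v_{e,i}}$ has the same positive valuation as $A_{v_{e,i}}$. For any other vertex $v$, the vector $v-v_{e,1}$ is not proportional to $d_e$, so $\hm_p+b_v$ is a unit, as is $A_v$. Hence $(\hm+b_v)/A_v$ is a unit at every prime. It is the norm of a unit: at the primes of $S_0$ by \eqref{eq:local0}, and elsewhere because $K$ is unramified there. So our system is admissible.

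Theorem~\ref{thm:recurrence} now gives $e\in\cE$ and an integer $m$, as close to $\hm$ at $S$ as we wish, with $(m+b_{v_{e,i}})/A_{v_{e,i}}\in\cN$ for all $i$. Then $t=(m+\ell(\beta_e))/\ell(d_e)$ lies in $\cU_e'$, and
\[
  t+h_i=\frac{m+b_{v_{e,i}}}{\sigma_e^n\kappa_eq_e}\in\lambda_eN(\sigma_e^{-1}\alpha_{e,i})\,\cN\subset\lambda_eN(D^{-1}\alpha_{e,i}\OO_K).
\]
This contradicts \eqref{eq:blocked}.
\end{proof}

\end{document}
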